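\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\Pp}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{Factoring Hilbert space operators through the Sobolev space $W^{1,1}(\T^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kazaniecki, Pakosz and Wojciechowski conjectured that every Hilbert space operator which factors through $W^{1,1}$ belongs to a Schatten class. We settle the conjecture in dimension two, the case that motivated it and the last one open. It is false: the identity of $\ell_2^n$ factors through $W^{1,1}(\T^2)$ with constant $C\sqrt{\log n}$, and some operator from $W^{1,1}(\T^2)$ to $\ell_2$ is not $(v,1)$-summing for any $v<2$. The conjecture becomes true, with a universal exponent, if the first factor takes values in $W^{1,r}(\T^2)$ for some $r>1$. The first result comes from a construction on a Cantor set. The second, which fails in all higher dimensions, comes from an area inequality for polygons of planar gradients.
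\end{abstract}

\section{Introduction}

We ask how much of Grothendieck's theorem survives when $L_1$ is replaced by the Sobolev space $W^{1,1}(\T^2)$. For a Young function $\Phi$, an operator $T:X\to Y$ is \emph{$(\Phi,1)$-summing} if
$$\big\|(\|Tx_i\|)_i\big\|_{\ell_\Phi}\le C\max_{\pm}\Big\|\sum_i\pm x_i\Big\|$$
for all finite sequences in $X$. For $\Phi(x)=x^v$ one says \emph{$(v,1)$-summing}. By Grothendieck's theorem every operator from $L_1$ to $\ell_2$ is $(1,1)$-summing, and every operator on $\ell_2$ which factors through $L_1$ is Hilbert--Schmidt, see \cite{DJT}.

Kislyakov \cite{Kis} showed that the Sobolev embedding $W^{1,1}(\T^2)\hookrightarrow L_2(\T^2)$ is not $(1,1)$-summing. It fails only narrowly. Wojciechowski \cite{Woj} proved that it is $(v,1)$-summing for all $v>1$, and Kazaniecki, Pawlewicz and Wojciechowski \cite{KPawW} improved this to $\Phi(x)=x/|\ln x|^\gamma$ with $\gamma>1$. It is natural to suspect that a property of the space lies behind these results. The following was proposed in \cite[Conjecture 1]{KPakW}, and proved there for translation invariant factorizations.

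\begin{conjecture}
Every operator between Hilbert spaces which factors through $W^{1,1}(\T^d)$ belongs to the Schatten class $S_p$ for some $p<\infty$.
\end{conjecture}

The best results on general factorizations are due to Pham \cite[Theorems 1.1 and 1.2]{Pham}.

\begin{theorem}[Pham]\label{pham}
If $d\le3$, every operator on $\ell_2$ which factors through $W^{1,1}(\T^d)$ is compact. The inclusion $\ell_2\hookrightarrow\ell_q$ factors through the embedding $W^{1,2}(\T^d)\hookrightarrow W^{1,1}(\T^d)$ if $d\ge4$, $q\ge2$, or if $d=3$, $q>2$. It does not factor through $W^{1,1}(\T^2)$ if $2\le q\le 201/100$.
\end{theorem}

Composing with diagonal operators $\ell_q\to\ell_2$ and taking a direct sum, one sees that the conjecture fails for $d\ge3$. In the plane Theorem \ref{pham} supports it. Our first result shows that it nevertheless fails there, and almost as badly as possible.

\begin{theorem}\label{negative}
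Let $d\ge2$ and $k\ge1$. For every $n\ge2$ there are operators $U:\ell_2^n\to W^{k,1}(\T^d)$ and $T:W^{k,1}(\T^d)\to\ell_2^n$ such that
$$TU=Id,\qquad \|T\|\,\|U\|\le C_{k,d}\sqrt{\log n}.$$
\end{theorem}

For $L_1$ the best constant is of order $\sqrt n$. We write $s_n$ for singular numbers.

\begin{corollary}\label{cor}
Let $d\ge2$ and $k\ge1$.
\begin{enumerate}
\item Every compact operator on $\ell_2$ with $\sum_n s_n/(n\sqrt{\log(n+1)})<\infty$ factors through $W^{k,1}(\T^d)$. The choice $s_n=1/\log(n+1)$ disproves the conjecture.
\item Some bounded operator $W^{k,1}(\T^d)\to\ell_2$ is not $(v,1)$-summing for any $v<2$.
\item If all bounded operators $W^{k,1}(\T^d)\to\ell_2$ are $(\Phi,1)$-summing, then $\Phi(x)\le Cx^2\log(1/x)$ near zero.
\end{enumerate}
\end{corollary}

By Orlicz's theorem every operator on a subspace of $L_1$ is $(2,1)$-summing. So, up to a logarithm, the Sobolev space satisfies no more of Grothendieck's theorem than an arbitrary subspace of $L_1$.

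The gradients in our example concentrate on Cantor sets. The second result shows that concentration is the only obstruction.

\begin{theorem}\label{positive}
Let $r>1$, let $J:W^{1,r}(\T^2)\hookrightarrow W^{1,1}(\T^2)$ be the inclusion, and let $T:W^{1,1}(\T^2)\to\ell_2$ be any bounded operator. Then
\begin{enumerate}
\item $s_n(TJU)\le C_r\,n^{-1/800}\,\|T\|\,\|U\|$ for every bounded $U:\ell_2\to W^{1,r}(\T^2)$, so $TJU\in S_p$ for $p>800$;
\item $TJ$ is $(v,1)$-summing for every $v>800/401$.
\end{enumerate}
\end{theorem}

A translation invariant operator from $L_2$ to $W^{1,1}$ automatically takes values in $W^{1,2}$. Thus Theorem \ref{positive} extends the planar case of \cite{KPakW}, with a larger exponent, to arbitrary $T$. By Theorem \ref{pham}, no estimate of the form 1 holds for $d\ge3$. We have not optimized the exponent, and we do not know whether the logarithm in Theorem \ref{negative} is needed for $d=2,3$.

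Section 2 collects notation and standard facts. In Section 3 we prove Theorem \ref{negative} through the factorization
\begin{equation}\label{diagram}
\ell_2^n\longrightarrow\ell_2^{n^2}\longrightarrow W^{k,1}(\T^2)\longrightarrow E_n\longrightarrow\ell_2^n,
\end{equation}
where $E_n$ is $\R^{n^2}$ with the norm $\max(\|c\|_\infty,\|c\|_1/n)$.

Sections 4--7 do not depend on Section 3 and contain the proof of Theorem \ref{positive}. For an operator $T$ with values in $\R^n$ and $F=(f_1,\dots,f_n)$ put $\langle T,F\rangle=\sum_i(Tf_i)_i$. The main step is the following trace estimate.

\begin{theorem}\label{trace}
Let $T:W^{1,1}(\T^2)\to\R^n$ satisfy $|Tf|\le n^{-1/2}\|\nabla f\|_1$, and let $1<r<\infty$. Then for all $F\in W^{1,r}(\T^2;\R^n)$
$$|\langle T,F\rangle|\le C_r\,n^{-1/800}\,\|\nabla F\|_r .$$
\end{theorem}

To prove it, we represent the functionals $T^*y$ by bounded vector fields, and attach to each dyadic square the convex set of possible averages of these fields. Related sets of means appear in \cite{Pham}. We then show that $T$ can act substantially at a range of scales only if a modified area of these sets increases. The monotonicity of area rests on the cyclic order of gradients of distance functions, an idea of Burago and Ivanov \cite{BI,Iv}, which we adapt in Section 4. Section 5 contains the quantitative inequality, and Section 6 sums it over the scales.

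\section{Definitions and notation}

We put $\T=\R/\mathbb Z$ and give every torus its normalized measure. Scalars are real. The complex statements follow by complexification and by separating real and imaginary parts. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or matrix, or the measure of a set. The closed unit disc is $B$, and $p\wedge q=p_1q_2-p_2q_1$. For a square $Q$ we denote by $\ell(Q)$ its side and by $a_Q$ the average of $a$ over $Q$. We write $a\lesssim b$ for $a\le Cb$, where $C$ may depend on $k,d,r$ only.

We use the following standard facts.

\medskip\noindent\textbf{(F1)} If $u,u'$ are Lipschitz on a two-dimensional torus and $p,p'\in\R^2$, then $\int(p+\nabla u)\wedge(p'+\nabla u')=p\wedge p'$.

\medskip\noindent\textbf{(F2)} (Gluing.) Let $u,u'$ be $C$-Lipschitz on a square $Q$, with $|u-u'|\le C\delta\ell(Q)$. A cut-off gives a $2C$-Lipschitz function which lies between $u$ and $u'$, equals $u$ on $\partial Q$, and equals $u'$ at distance at least $\delta\ell(Q)$ from $\partial Q$.

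\medskip\noindent\textbf{(F3)} Let a Fourier multiplier be homogeneous of degree zero, supported in a sector of opening less than $\pi$, and monotone in the angle there, with values in $[0,1]$. Then its norm on $L_{4/3}(\T^2)$ is bounded by an absolute constant. Indeed, it is an average of products of two half-plane projections, and the M.~Riesz theorem applies.

\medskip\noindent\textbf{(F4)} A convex $\lambda$-Lipschitz function on $[-1,1]^n$ has variance at most $C\lambda^2$ for the uniform measure on $\{-1,1\}^n$, see \cite{Tal}.

\medskip\noindent\textbf{(F5)} Fix a sufficiently smooth compactly supported wavelet basis on $\T^2$, see \cite{Mey}. Modulo constants, a function is a sum of three series $F=\sum_Ic_I\psi_I$ over the dyadic squares, one for each type of wavelet. Here $\psi_I$ is supported in a fixed dilate of $I$, $|\nabla\psi_I|\lesssim1$ and $|\nabla^2\psi_I|\lesssim1/\ell(I)$. For $1<r<\infty$ the projections onto the three series are bounded in $W^{1,r}$, and for each series
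$$\|\nabla F\|_r\approx\|S(F)\|_r,\qquad S(F)=\Big(\sum_I|c_I|^2\mathbf 1_I\Big)^{1/2}.$$
By Gaussian averaging this holds for $\R^n$-valued functions with constants independent of $n$.

\section{Factoring the Euclidean space through the Sobolev space}

The middle part of diagram \eqref{diagram} is given by a biorthogonal system. Put $b=2k+2$.

\begin{lemma}\label{system}
Let $n=b^a$ with $a\ge1$, and let $\mathcal J$ be a set of $n^2$ integers, all at least $a$. There are $f_j\in W^{k,1}(\T^2)$ and functionals $\lambda_j$, $j\in\mathcal J$, such that $\lambda_i(f_j)=\delta_{ij}$ and
$$\Big\|\sum_jt_jf_j\Big\|\lesssim\Big(\sum_jt_j^2\Big)^{1/2},\qquad \sum_j|\lambda_j(f)|\lesssim n\|f\|,\qquad \max_j|\lambda_j(f)|\lesssim\|f\|.$$
In the variable $x_2$, both $f_j$ and $\lambda_j$ involve only the frequencies $\pm b^{j-a}$.
\end{lemma}

\begin{proof}
Let $\mathcal I_0=\{[0,1)\}$. Divide each $I\in\mathcal I_{j-1}$ into $b$ consecutive intervals $I^0,\dots,I^{2k+1}$ of length $b^{-j}$, and let $\mathcal I_j$ consist of those with even superscript. Let $w$ be the uniform probability density on the union of $\mathcal I_{\max\mathcal J}$. For $j\in\mathcal J$ let $\chi_j$ be the $k$-fold convolution power of $\mathbf 1_{[0,2b^{-j}]}$, and put
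$$\phi_j=\sum_{I\in\mathcal I_{j-1}}(w\mathbf 1_{I^0})*\chi_j,\qquad h_j=\sum_{I\in\mathcal I_{j-1}}(\mathbf 1_{I^1}-\mathbf 1_{I^{2k+1}}).$$
The summand of $\phi_j$ indexed by $I$ vanishes outside $I\setminus I^{2k+1}$. Its $k$-th derivative is $\sum_i(-1)^i\binom ki w\mathbf 1_{I^{2i}}$, because the functions $w\mathbf 1_{I^{2i}}$ are translates of each other. Hence
\begin{equation}\label{phi}
|\phi_j^{(k)}|\le2^kw,\qquad \|\phi_j^{(k-i)}\|_1\le2^kb^{-ij}\quad(1\le i\le k).
\end{equation}
Moreover $\phi_j^{(k-1)}$ equals $(k+1)^{-j}$ on $I^1$ and $0$ on $I^{2k+1}$. Since $\mathcal I_{j-1}$ has $(k+1)^{j-1}$ elements, $\int\phi_j^{(k-1)}h_j=b^{-j}/(k+1)$.

The numbers $M_j=b^j/n$ are distinct positive integers. Define
$$f_j(x)=\phi_j(x_1)\sin(2\pi M_jx_2),\qquad
\lambda_j(f)=\frac{(k+1)n}{\pi}\int_{\T^2}\partial_1^{k-1}\partial_2f(x)\,h_j(x_1)\cos(2\pi M_jx_2)\,dx .$$
Then $\lambda_i(f_j)=\delta_{ij}$.

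Let $f=\sum t_jf_j$. By orthogonality in $x_2$ and \eqref{phi}, $\|\partial_1^kf\|_1\le2^k|t|\int w=2^k|t|$. For $1\le i\le k$ the triangle inequality gives
$$\|\partial_1^{k-i}\partial_2^if\|_1\lesssim\sum_j|t_j|(M_jb^{-j})^i\le\frac1n\sum_j|t_j|\le|t| .$$
As $f$ has mean zero, the Poincar\'e inequality controls the lower derivatives. This proves the first estimate.

The second estimate holds because the $h_j$ are disjointly supported. For the third, let $H_j$ be the periodic primitive of $h_j$ vanishing at $0$, so that $|H_j|\le b^{-j}$. Put $\Theta=H_j(x_1)\cos(2\pi M_jx_2)$ and, for arbitrary $f$, put $g=\partial_1^{k-1}f$. Two integrations by parts give
$$\int\partial_2g\,\partial_1\Theta=\int\partial_1g\,\partial_2\Theta .$$
The left side is the integral defining $\lambda_j(f)$, and $|\partial_2\Theta|\le2\pi/n$.
\end{proof}

The outer arrows of \eqref{diagram} come from the usual random matrix argument.

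\begin{lemma}\label{matrix}
For large $n$ there are matrices $V,V'$ with $V'V=Id_n$,
$$\|V:\ell_2^n\to\ell_2^{n^2}\|\le2,\qquad\|V':E_n\to\ell_2^n\|\le16\sqrt{\log n}.$$
\end{lemma}

\begin{proof}
Let $nV$ be a standard Gaussian $n^2\times n$ matrix. With probability tending to one the singular values of $V$ lie in $[1/2,2]$, see \cite{DS}. An extreme point $c$ of the unit ball of $E_n$ has $n$ coordinates $\pm1$ and the others zero, so there are at most $(2n^2)^n$ such points. For each of them $\sqrt n\,V^*c$ is a standard Gaussian vector in $\R^n$. Its norm exceeds $\sqrt n+3\sqrt{n\log n}$ with probability at most $n^{-9n/2}$. So with probability tending to one $\|V^*:E_n\to\ell_2^n\|\le4\sqrt{\log n}$. Take $V'=(V^*V)^{-1}V^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
The space $W^{k,1}(\T^2)$ is complemented in $W^{k,1}(\T^d)$, so let $d=2$. We may assume that $n$ is a large power of $b$. Put $Ux=\sum_j(Vx)_jf_j$ and $Tf=V'(\lambda_j(f))_j$. By Lemmas \ref{system} and \ref{matrix}, $TU=Id$, $\|U\|\lesssim1$ and $\|T\|\lesssim\sqrt{\log n}$.
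\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
1. We may assume that the operator is diagonal with entries $s_n$. Let $n_i=b^{2^i}$ for $i\ge0$ and $n_{-1}=0$, and let $D_i$ be the block of indices in $(n_{i-1},n_i]$. The sum of $1/(n\sqrt{\log(n+1)})$ over this block is comparable to $2^{i/2}$. As $s_n$ is nonincreasing, the numbers $t_i=2^{i/2}\|D_i\|$ are summable.

Factor the identity of the $i$-th block as $T_iU_i$, with $\|U_i\|\lesssim1$ and $\|T_i\|\lesssim2^{i/2}$. Choose the sets $\mathcal J$ so that different $i$ use different frequencies. Then $T_iU_l=0$ for $i\ne l$. Omitting the zero blocks, put
$$U(x_i)_i=\sum_it_i^{1/2}U_ix_i,\qquad Tf=(t_i^{-1/2}D_iT_if)_i .$$
Both operators are bounded, and $TU=\bigoplus D_i$.

2. Take $T,U$ as above for $s_n=1/\log(n+1)$. The images $g_1,\dots,g_n$ of the first $n$ unit vectors under $U$ satisfy $\|\sum\pm g_i\|\lesssim\sqrt n$, while $|Tg_i|\ge1/\log(n+1)$. This excludes every $v<2$.

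3. By the closed graph theorem the $(\Phi,1)$-summing norm is dominated by the operator norm. The same test, applied to the operators of Theorem \ref{negative}, gives $n\Phi(c/\sqrt{n\log n})\le1$ for all $n\ge2$, with $c>0$ fixed. The claim follows by monotonicity of $\Phi$.
\end{proof}

\section{Putting gradients in convex position}

By a \emph{polygon} we mean the tuple of extreme points of a convex $N$-gon, $N\ge3$, listed counterclockwise. Indices are taken modulo $N$. Let $\C_N$ be the closure of the set of polygons in $(\R^2)^N$. It is translation invariant and contains every tuple which runs once counterclockwise along the boundary of a convex body, repetitions being allowed. We write $e_j(z)=z_{j+1}-z_j$. For $z\in\C_N$ the numbers $\frac12\sum z_j\wedge z_{j+1}$ and $\sum|e_j(z)|$ are the area and the perimeter of $\conv z$.

\begin{lemma}\label{cutting}
Let the polygon $(P_j)_{j\le N}$ lie in the interior of the polygon $(P'_i)_{i\le M}$. There is a nonnegative matrix $(m_{ji})$ with row sums one which maps $P'$ to $P$ and $\C_M$ into $\C_N$.
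\end{lemma}

\begin{proof}
The classes $\C$ are preserved by inserting $(1-s)z_i+sz_{i+1}$ between $z_i$ and $z_{i+1}$, where $0\le s\le1$, and by deleting an entry. This is clear for polygons and extends by continuity. Cutting a polygon along a line amounts to two insertions and some deletions. Cut $P'$ along the sides of $P$, relabel cyclically, and compose the resulting linear maps.
\end{proof}

The next lemma rearranges a family of gradients into convex position. It keeps their means and almost keeps them in their pointwise convex hull.

\begin{lemma}\label{uncross}
Let $P$ be a polygon and let $u_1,\dots,u_N$ be Lipschitz on $\T^2$. Put $Z(x)=\conv\{P_j+\nabla u_j(x)\}$ and assume $Z(x)\subset C_0B$. For every $\delta\in(0,1)$ and every sufficiently large integer $t$ there are functions $\tilde u_j$ on $\R^2/t\mathbb Z^2$, with Lipschitz constant depending only on $C_0$, such that outside a set of normalized measure $C\delta$
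$$(P_j+\nabla\tilde u_j(x))_j\in\C_N,\qquad P_j+\nabla\tilde u_j(x)\in Z(x)+\delta B .$$
\end{lemma}

\begin{proof}
Mollified gradients converge in measure, so we may assume that the $u_j$ are smooth. Subtracting $P_1+\nabla u_1$ from all the fields, we may also assume that $0\in Z(x)$. By smoothing support functions, choose a smooth periodic field $Z'(x)$ of smooth convex bodies with positive curvature such that
$$Z(x)+\tfrac\delta2B\subset Z'(x)\subset Z(x)+\delta B .$$
Its support function $h(x,v)$ is a periodic Finsler metric, not necessarily symmetric.

Let $\|v\|=\lim_{R\to\infty}R^{-1}\operatorname{dist}_h(0,Rv)$ be the stable norm. The limit exists by subadditivity, is locally uniform, and is the support function of a convex body $Z_0$. Integrating $P_j+\nabla u_j$ along paths gives $\|v\|\ge P_j\cdot v+\frac\delta2|v|$, so $P$ lies in the interior of $Z_0$. The body $Z_0$ is the closed convex hull of the gradients of $\|\cdot\|$. We can therefore choose unit vectors $v_1,\dots,v_M$, in counterclockwise order, at which $\|\cdot\|$ has distinct gradients $P'_i$, so that the polygon $P'$ contains $P$ in its interior.

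Let $w_i(x)$ be the least $h$-length of a path from $-Rv_i$ to $x$ inside the disc $RB$. We claim that
\begin{equation}\label{cyclic}
\nabla w_i(x)\in\partial Z'(x),\qquad(\nabla w_i(x))_i\in\C_M
\end{equation}
at every interior point $x$ where all $w_i$ are differentiable. Indeed, $\nabla w_i(x)\in Z'(x)$, and $\nabla w_i(x)\cdot v=h(x,v)$ for the final velocity $v$ of any shortest path. So $\nabla w_i(x)$ is the point of $\partial Z'(x)$ with outer normal $v$, and the gradient and the final direction determine each other.

Fix shortest paths $\gamma_i$ from $-Rv_i$ to $x$. If $\gamma_i$ and $\gamma_l$ meet before $x$, switching from $\gamma_i$ to $\gamma_l$ gives another shortest path from $-Rv_i$, so their final directions agree. Paths with the same final direction coincide near $x$, as they are geodesics there. Group the paths by final direction and remove $x$. The groups are then disjoint path connected subsets of the disc. By planarity the starting points of two groups do not interlace, and the groups arrive at $x$ in the cyclic order of their starting points. This proves \eqref{cyclic}.

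The disc is convex, so $R^{-1}w_i(Rx)\to\|v_i+x\|$ uniformly on $B$. Take $R=t/s$, with $s$ small and then $t$ large. By differentiability at $v_i$, the function $w_i(x)-P_i'\cdot x$ is within $\delta t$ of a constant on $[0,t]^2$. Let $\tilde w_j=\sum_im_{ji}w_i$, with the matrix of Lemma \ref{cutting}. Then $\tilde w_j(x)-P_j\cdot x$ is within $\delta t$ of a constant on $[0,t]^2$, and the gradients of the $\tilde w_j$ form a tuple in $\C_N\cap Z'(x)^N$. Glue $\tilde w_j(x)-P_j\cdot x$ to this constant on the boundary by (F2), and extend periodically.
\end{proof}

\section{An area inequality}

In this section all sets and fields are bounded by a fixed absolute constant, and $\kappa>0$ is small in terms of that constant. For $z\in(\R^2)^N$ put
$$\Psi(z)=\frac12\sum_jz_j\wedge z_{j+1}+\kappa\sum_j|e_j(z)|^2-\kappa^3N .$$
This function is translation invariant and convex in each $z_j$. Its gradient with respect to $z_j$ is
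$$\Gamma_j(z)=\tfrac12(e_{j-1}+e_j)^\perp+2\kappa(e_{j-1}-e_j),\qquad\text{where }(p_1,p_2)^\perp=(p_2,-p_1).$$
For a nonempty compact convex set $K$ define
$$\A(K)=\max\{\Psi(z):\ N\ge3,\ z\in\C_N\cap(K+B)^N\},$$
and put $\A(\emptyset)=0$. Areas and perimeters are bounded, so $0\le\A\lesssim1$ and the maximum is attained, with $N\lesssim\kappa^{-3}$. The functional $\A$ is monotone. Dilating about a point of $K$ shows that $\A(K+\delta B)\le\A(K)+C\delta$ for $\delta\le1$.

\begin{lemma}\label{maximizer}
Let $P$ attain $\A(K)$, and write $e_j=e_j(P)$.
\begin{enumerate}
\item Every tuple $z$ with $\max_j|e_j(z)-e_j|\le c\kappa^3$ is a polygon.
\item $|\Gamma_j(P)|\gtrsim\kappa^{3/2}$, and with $\nu_j=\Gamma_j(P)/|\Gamma_j(P)|$ we have $p_j:=P_j-\nu_j\in K$.
\item The vectors $\nu_j$ run once counterclockwise around the circle, with steps at most $C\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
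Testing with $\lceil1/\kappa\rceil$ equally spaced boundary points gives $\A(K)\ge|K+B|-C\kappa$. Hence $|(K+B)\setminus\conv P|\lesssim\kappa$. Each vertex lies in a unit disc contained in $K+B$. If the exterior angle at the vertex is $\theta$, a part of this disc of area at least $c\theta^3$ lies outside $\conv P$. So all exterior angles are $O(\kappa^{1/3})$.

Deleting $P_j$ changes $\Psi$ by $-\frac12e_{j-1}\wedge e_j+2\kappa\,e_{j-1}\cdot e_j+\kappa^3$, which cannot be positive. Since $e_{j-1}\cdot e_j\ge0$, we get
$$e_{j-1}\wedge e_j\ge2\kappa^3 .$$
Along the segment from $P$ to a tuple $z$ as in 1, all turns therefore stay positive and the total turning stays $2\pi$. This proves 1. Also $|\Gamma_j(P)|\gtrsim|e_{j-1}|+|e_j|\gtrsim\kappa^{3/2}$. By 1 and maximality, $P_j$ lies on the boundary of $K+B$ and $\nu_j$ is the outer normal there. This proves 2 and the order in 3.

Let $\gamma$ be the angle between $e_j$ and the tangent at $P_j$. It is small, being at most the exterior angle. The disc $p_j+B\subset K+B$ cuts from the side $P_jP_{j+1}$ a chord of length $2\sin\gamma$. Insert the midpoint $z$ of the corresponding small arc between $P_j$ and $P_{j+1}$. The new tuple is in $\C_{N+1}$, since $z$ lies in the triangle formed by this side and the tangents at its ends. The new edges $e'=z-P_j$ and $e''=P_{j+1}-z$ satisfy $|e''|\ge|e'|=2\sin(\gamma/2)$ and make an angle in $[\gamma/2,\gamma]$. By maximality
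$$0\ge\tfrac12e'\wedge e''-2\kappa\,e'\cdot e''-\kappa^3\ge|e'||e''|\big(\tfrac12\sin(\gamma/2)-2\kappa\big)-\kappa^3 .$$
So $\gamma\lesssim\kappa$. The same holds at $P_{j+1}$, and 3 follows.
\end{proof}

The following lemma is the core of the proof. Its point is the small factor in front of $\Delta^{1/2}$.

\begin{lemma}\label{area}
Let $p_1,\dots,p_N\in K$ be the points from Lemma \ref{maximizer}. Let $q$ be a bounded vector field and $u_j^\pm$ Lipschitz functions on $\T^2$. Put
$$K(x)=\conv\{p_j+q(x)+\nabla u_j^+(x),\ p_j-q(x)+\nabla u_j^-(x):\ j\le N\},\qquad\Delta=\int\A(K(x))\,dx-\A(K).$$
Then $\Delta\ge0$, and for every $g\in W^{1,4}(\T^2)$
$$\Big|\int q\wedge\nabla g\Big|\lesssim\big(\kappa^{1/2}\Delta^{1/2}+\kappa^{-9}\Delta^{3/4}\big)\|\nabla g\|_4 .$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{uncross} to the polygon $P$ and each of the families $u^+$, $u^-$, with the same $t$. On $\R^2/t\mathbb Z^2$ we obtain bounded fields $A_j^\pm=P_j\pm q+\nabla\tilde u_j^\pm$. Outside an exceptional set of measure $C\delta$, both tuples $A^\pm(x)$ lie in $\C_N$ and have entries in $K(x)+\delta B+B$. Put
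$$D^\pm=\A(K(x)+\delta B)-\Psi(A^\pm),\qquad\beta^\pm=\Big(\sum_j|e_j(A^\pm)-e_j(P)|^2\Big)^{1/2}.$$
By translation invariance of $\Psi$ and (F1),
$$\int\Psi(A^\pm)=\Psi(P)+\kappa\int(\beta^\pm)^2 .$$
Outside the exceptional set $D^\pm\ge0$. So $D=|D^+|+|D^-|$ and $\beta=\beta^++\beta^-$ satisfy
\begin{equation}\label{budget}
\int D+\frac\kappa2\int\beta^2\le2\Delta',\qquad\Delta':=\Delta+C_\kappa\delta .
\end{equation}
Letting $\delta\to0$ shows that $\Delta\ge0$. It suffices to prove the estimate with $\Delta'$ in place of $\Delta$.

Let $q_j=A_j^+-A_j^-$. Each $q_j$ differs from $2q$ by a gradient, and
\begin{equation}\label{differences}
\sum_j|q_{j+1}-q_j|^2\le\beta^2 .
\end{equation}
We claim that outside the exceptional set
\begin{equation}\label{normal}
|q_j\cdot\nu_j|\lesssim\kappa^{-6}(D+\beta^2).
\end{equation}
Let $s=c'\kappa^3$ with $c'$ small. If $\beta\ge s$, the claim is trivial. Otherwise replace the single entry $A_j^+$ of $A^+$ by $A_j^+-sq_j$. The new entry stays in $K(x)+\delta B+B$ by convexity, and the new tuple is a polygon by Lemma \ref{maximizer}. Since $\Psi$ is convex in this entry, $-s\,\Gamma_j(A^+)\cdot q_j\le D^+$. In the same way $s\,\Gamma_j(A^-)\cdot q_j\le D^-$. As $|\Gamma_j(A^\pm)-\Gamma_j(P)|\lesssim\beta$, we get
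\begin{equation}\label{first}
|q_j\cdot\nu_j|\lesssim\kappa^{-9/2}D+\kappa^{-3/2}\beta|q_j| .
\end{equation}
We have $|q_i|\lesssim1$ and $|q_i-q_j|\le\sqrt N\beta\lesssim\kappa^{-3/2}\beta$. Hence $|q_j\cdot\nu_i|\lesssim\kappa^{-9/2}D+\kappa^{-3/2}\beta$ for all $i,j$. Two of the $\nu_i$ are nearly perpendicular, so the same bound holds for $|q_j|$. Inserting it in \eqref{first} proves \eqref{normal}. Since $q_j$ is bounded, \eqref{budget} and \eqref{normal} give
\begin{equation}\label{normal43}
\|q_j\cdot\nu_j\|_{4/3}\lesssim(\kappa^{-7}\Delta')^{3/4}.
\end{equation}

For a frequency $\xi\ne0$ let $\omega=\xi^\perp/|\xi|$. Choose $j$ so that $\omega$ lies on the half-open arc from $\nu_j$ to $\nu_{j+1}$, and write $\omega=\alpha\nu_j+\alpha'\nu_{j+1}$. On this arc $\alpha$ and $\alpha'$ are monotone, with values in $[0,1]$. Fourier coefficients of gradients are parallel to $\xi$, so
$$2\,\hat q(\xi)\cdot\omega=\hat q_j\cdot\omega=\alpha\,\hat q_j\cdot\nu_j+\alpha'\,\hat q_{j+1}\cdot\nu_{j+1}-\alpha'(\hat q_{j+1}-\hat q_j)\cdot\nu_{j+1}.$$
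The vector $\hat q_{j+1}-\hat q_j$ is parallel to $\xi$, and $|\xi\cdot\nu_{j+1}|\lesssim\kappa|\xi|$. So the last term is $O(\kappa|\hat q_{j+1}-\hat q_j|)$. Thus the function with Fourier coefficients $\hat q(\xi)\cdot\omega$ splits as $h_1+h_2$, where
$$\|h_1\|_{4/3}\lesssim N(\kappa^{-7}\Delta')^{3/4}\lesssim\kappa^{-9}\Delta'^{3/4},\qquad\|h_2\|_2\lesssim\kappa\|\beta\|_2\lesssim(\kappa\Delta')^{1/2}.$$
The first bound uses (F3) and \eqref{normal43}. The second uses Parseval's identity, \eqref{differences} and \eqref{budget}. Finally
$$\Big|\int q\wedge\nabla g\Big|=\Big|\int(h_1+h_2)\,|\nabla|g\Big|,$$
and $\||\nabla|g\|_4\lesssim\|\nabla g\|_4$ by the boundedness of the Riesz transforms.
\end{proof}

\section{The trace estimate}

Let $T$ be as in Theorem \ref{trace}, and let $y$ be uniformly distributed on $\{-1,1\}^n$. Then
\begin{equation}\label{trivial}
\langle T,F\rangle=\E\,y\cdot T(y\cdot F),\qquad\text{so}\qquad|\langle T,F\rangle|\le\|\nabla F\|_1 .
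\end{equation}
We may therefore assume that $n$ is large. Put
$$\eps=n^{-1/5},\qquad m=\lceil\eps^{-4}\rceil,\qquad L=\lceil\eps^{-1/2}\rceil,\qquad\kappa=\eps^{1/80}=n^{-1/400}.$$
For $y\in[-1,1]^n$ let $\G(y)$ be the set of vector fields $a$ with $\|a\|_\infty\le2$ which \emph{represent} $y$, in the sense that
$$y\cdot Tf=\int a\wedge\nabla f\qquad\text{for all }f .$$
By the Hahn--Banach theorem every $y\in\R^n$ is represented by a field bounded by $|y|/\sqrt n$. A field representing $0$ is curl free, so on each square it is a gradient.

For a square $Q$ put $[a]_Q=\sup_R|Q|^{-1}|\int_Ra|$, the supremum being over rectangles $R\subset Q$ with sides parallel to the axes. We call $a$ \emph{flat on $Q$} if $[a-a_Q]_Q\le\eps/2$.

\begin{lemma}\label{flat}
\begin{enumerate}
\item If $|\nabla u|\le4$, $|p|\le4$ and $[\nabla u-p]_Q\le4\eps$, then $u(x)-p\cdot x$ is within $C\sqrt\eps\,\ell(Q)$ of a constant on $Q$.
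\item Let $\|a\|_\infty\le2$, let $Q_0$ be a dyadic square, and let $i$ be uniform on $\{m,\dots,2m-1\}$. Among the squares $i$ generations below $Q_0$, the expected proportion on which $a$ is not flat is $O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, compare two points on a horizontal or vertical line by integrating over a rectangle of width $\sqrt\eps\,\ell(Q)$ between them.

For 2, let $E_i$ average over the squares $i$ generations below $Q_0$, and let $Q$ be one of these squares. Approximating rectangles by unions of smaller dyadic squares gives
$$[a-a_Q]_Q\le\big((|E_{i+l}a-E_ia|^2)_Q\big)^{1/2}+C2^{-l}.$$
Choose $l\approx\log(1/\eps)$ with $C2^{-l}\le\eps/4$. By orthogonality of martingale differences, $\sum_i\int_{Q_0}|E_{i+l}a-E_ia|^2\le4l|Q_0|$. So the expected proportion is $O(l/(m\eps^2))$, which is $O(\eps)$.
\end{proof}

The set of possible averages of flat representing fields hardly depends on $y$.

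\begin{lemma}\label{sets}
For every dyadic square $Q$ there are a compact convex set $K_Q\subset2B$, possibly empty, and a symmetric set of sign vectors, called \emph{regular for $Q$}, of probability at least $1-C\eps$, such that for regular $y$:
\begin{enumerate}
\item if $a\in\G(y)$ is flat on $Q$, then $a_Q\in K_Q$;
\item for every $p\in K_Q$ there is $a\in\G(y)$ with $[a-p]_Q\le2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(p,y)=\inf\{[a-p]_Q:a\in\G(y)\}$. This function is jointly convex, and $1$-Lipschitz in $p$. It is also $4n^{-1/2}$-Lipschitz in $y$. To see this, let $a\in\G(y)$ and $s=|y'-y|/\sqrt n$. Represent $y'-y$ by $a'$ with $\|a'\|_\infty\le s$, and $y'$ by $a''$ with $\|a''\|_\infty\le1$. Then $(a+a'+sa'')/(1+s)$ belongs to $\G(y')$ and is within $4s$ of $a$.

Put $\bar\rho(p)=\E\rho(p,y)$ and $K_Q=\{p\in2B:\bar\rho(p)\le\eps\}$. Call $y$ regular if $|\rho(p,\pm y)-\bar\rho(p)|\le\eps/2$ for all $p\in2B$. Both assertions follow at once. By (F4) and Chebyshev's inequality on an $\eps/8$-net of $2B$, regularity fails with probability $O(\eps^{-4}n^{-1})=O(\eps)$.
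\end{proof}

\begin{lemma}\label{atom}
Let $I_0$ be a dyadic square and let $F=\sum_{I\subset I_0}c_I\psi_I$ be a finite sum with $c_I\in\R^n$ and $S(F)\le1$. Then $|\langle T,F\rangle|\lesssim\kappa^{1/2}|I_0|$.
\end{lemma}

\begin{proof}
In this proof all measures, integrals and pairings with $T$ are divided by $|I_0|$. Put $\eta=L^{-1/2}$.

\medskip\noindent\emph{Step 1: layers and gaps.}
Let $I_l(x)$ be the dyadic square of generation $l$ containing $x\in I_0$, and let $l_*$ exceed all generations occurring in $F$. Let $\tau_0$ be the generation of $I_0$. Define $\tau_{b+1}(x)$ as the least $i\ge\tau_b(x)+3m$ such that
$$\sum_{\tau_b+3m\le l\le i}|c_{I_l(x)}|^2>\eta^2\qquad\text{or}\qquad i\ge l_* .$$
These are bounded stopping times. Since $S(F)\le1$, we have $\tau_L\ge l_*$. For $0\le b<L$, the squares $I_l(x)$ with $\tau_b\le l<\tau_b+3m$ form the $b$-th \emph{gap}, and those with $\tau_b+3m\le l<\tau_{b+1}$ form the $b$-th \emph{layer}.

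A single term satisfies $|\langle T,c_I\psi_I\rangle|=|c_I\cdot T\psi_I|\lesssim n^{-1/2}|c_I||I|$. Each point lies in $3mL$ gap squares. By the Cauchy--Schwarz inequality the gaps contribute at most $Cn^{-1/2}\sqrt{mL}\lesssim\eps^{1/4}$.

\medskip\noindent\emph{Step 2: random partitions.}
Choose $i_0,\dots,i_L$ uniformly in $\{m,\dots,2m-1\}$, independently of each other and of $y$. From now on $\E$ includes these choices. Let $\Pp_b$ be the partition of $I_0$ into the squares of generation $\tau_b+i_b$, and let $E_b$ be the averaging operator over $\Pp_b$.

Let $G_b$ be the sum of $c_I\psi_I$ over those $I$ in the $b$-th layer for which $\psi_I$ is supported in the square $Q\in\Pp_b$ containing $I$. The other squares of the layer lie within $C2^{-m}\ell(Q)$ of $\partial Q$. By (F5) and \eqref{trivial} they contribute $O(2^{-m/2})$, which is negligible even after summing over $b$. The function $G_b$ vanishes on the boundaries of the squares of $\Pp_b$, and
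\begin{equation}\label{layer}
\|\nabla G_b\|_4\lesssim\eta,\qquad\|\nabla G_b-E_{b+1}\nabla G_b\|_1\lesssim\eta\,\eps^{3/4}.
\end{equation}
The first bound is (F5). For the second, let $Q_0$ be a stopping square of $\tau_{b+1}$. It contains no square of the layer. So at points of $Q_0$ at distance at least $\eps\ell(Q_0)$ from $\partial Q_0$, only wavelets with $\ell(I)\gtrsim\eps\ell(Q_0)$ contribute, and $|\nabla^2G_b|\lesssim\eta/(\eps\ell(Q_0))$. The squares of $\Pp_{b+1}$ in $Q_0$ have side at most $2^{-m}\ell(Q_0)$. Hence $|\nabla G_b-E_{b+1}\nabla G_b|\lesssim\eta\eps$ outside a set of measure $C\eps$. On that set we use H\"older's inequality and the first bound.

\medskip\noindent\emph{Step 3: one square.}
Call $Q\in\Pp_b$ \emph{admissible} if $y$ is regular for $Q$ and $K_Q\ne\emptyset$. Fix one field in each $\G(y)$ and apply Lemmas \ref{flat} and \ref{sets} to it. This shows that the inadmissible squares have expected total measure $O(\eps)$.

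Let $Q$ be admissible, and let $p_1,\dots,p_N\in K_Q$ be the points from Lemma \ref{maximizer}. Choose $a_j^\pm\in\G(\pm y)$, depending only on $Q$ and $y$, with $[a_j^\pm-p_j]_Q\le2\eps$. Call a square $Q'\in\Pp_{b+1}$ in $Q$ \emph{good} if $y$ is regular for $Q'$ and all $a_j^\pm$ are flat on $Q'$. In that case $(a_j^\pm)_{Q'}\in K_{Q'}$. The fields do not depend on $i_{b+1}$. So by Lemmas \ref{flat} and \ref{sets}, the squares that are not good, in all admissible $Q$ together, have expected measure $O(\kappa^{-3}\eps)$.

Put $a=a_1^+$. On $Q$ we have $a_j^\pm\mp a=\nabla w_j^\pm$, where
$$[\nabla w_j^\pm-(p_j\mp p_1)]_Q\le4\eps,\qquad[\nabla w_j^\pm-(\nabla w_j^\pm)_{Q'}]_{Q'}\le\eps\quad\text{for good }Q'.$$
We modify $w_j^\pm$ twice, using Lemma \ref{flat} and (F2) with $\delta=\sqrt\eps$. First, in the inner part of every good $Q'$ we make it affine with gradient $(\nabla w_j^\pm)_{Q'}$, keeping its values on $\partial Q'$. This changes it by $O(\sqrt\eps\,\ell(Q))$. Second, we make it equal to an affine function with gradient $p_j\mp p_1$ on $\partial Q$. Subtracting this affine function gives $u_j^\pm$, which vanishes on $\partial Q$ and has an absolute Lipschitz bound.

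Let $q=E_{b+1}a-p_1$. On the good squares, outside a set of measure $C\sqrt\eps|Q|$ which does not depend on $j$, we have
$$p_j\pm q+\nabla u_j^\pm=(a_j^\pm)_{Q'}\in K_{Q'}.$$
Identify opposite sides of $Q$ and apply Lemma \ref{area} with $K=K_Q$. Since $\A$ is monotone and bounded, the resulting number $\Delta_Q\ge0$ satisfies
\begin{equation}\label{increment}
|Q|\Delta_Q\le\sum_{Q'\subset Q}|Q'|\A(K_{Q'})-|Q|\A(K_Q)+C\sqrt\eps|Q|+C\sum_{Q'\text{ not good}}|Q'| .
\end{equation}
Let $g=y\cdot G_b$. It vanishes on $\partial Q$, so
$$y\cdot T(\mathbf 1_Qg)=\int_Qa\wedge\nabla g=\int_Qq\wedge\nabla g+\int_Qa\wedge(\nabla g-E_{b+1}\nabla g).$$
By Lemma \ref{area},
\begin{equation}\label{local}
|y\cdot T(\mathbf 1_Qg)|\lesssim|Q|\big(\kappa^{1/2}\Delta_Q^{1/2}+\kappa^{-9}\Delta_Q^{3/4}\big)\big((|\nabla g|^4)_Q\big)^{1/4}+\int_Q|\nabla g-E_{b+1}\nabla g| .
\end{equation}
For inadmissible $Q$ we put $\Delta_Q=0$ and use $|y\cdot T(\mathbf 1_Qg)|\le\int_Q|\nabla g|$.

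\medskip\noindent\emph{Step 4: summation.}
Let
$$\bar\Delta_b=\E\sum_{Q\in\Pp_b}|Q|\Delta_Q,\qquad\alpha_b=\E\sum_{Q\in\Pp_b}|Q|\A(K_Q).$$
By \eqref{increment} and the bounds on the exceptional squares, $\bar\Delta_b\le\alpha_{b+1}-\alpha_b+C\sqrt\eps$. The sum telescopes:
$$\sum_{b<L}\bar\Delta_b\lesssim1+L\sqrt\eps\lesssim1 .$$
Now sum \eqref{local} over $Q$ and take expectations. The inequalities of H\"older and Khintchine, together with \eqref{trivial} and \eqref{layer}, give
$$\E|\langle T,G_b\rangle|\lesssim\eta\big(\kappa^{1/2}\bar\Delta_b^{1/2}+\kappa^{-9}\bar\Delta_b^{3/4}+\eps^{3/4}\big).$$
We sum over $b$ by H\"older's inequality and add the gaps. Since $\eta=L^{-1/2}$ and $L\ge\kappa^{-40}$,
$$|\langle T,F\rangle|\lesssim\kappa^{1/2}+\kappa^{-9}L^{-1/4}+L^{1/2}\eps^{3/4}+\eps^{1/4}\lesssim\kappa^{1/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
By (F5) and density we may assume that $F=\sum c_I\psi_I$ is a finite sum of wavelets of one type. Put $S_I=(\sum_{I'\supseteq I}|c_{I'}|^2)^{1/2}$ and $\mathcal D_l=\{I:2^{l-1}<S_I\le2^l\}$ for $l\in\mathbb Z$. The maximal squares of $\mathcal D_l$ are disjoint and lie in $\{S(F)>2^{l-1}\}$. The part of $F$ indexed by $\mathcal D_l$ has square function at most $2^l$. Applying Lemma \ref{atom} under each maximal square, we obtain
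$$|\langle T,F\rangle|\lesssim\kappa^{1/2}\sum_l2^l\,|\{S(F)>2^{l-1}\}|\lesssim\kappa^{1/2}\|S(F)\|_1\lesssim n^{-1/800}\|\nabla F\|_r .\qedhere$$
\end{proof}

\section{Schatten classes and the $(v,1)$-summing property}

\begin{proof}[Proof of Theorem \ref{positive}]
We may assume that $r\le2$. After subtracting the rank one operator $f\mapsto(\int f)\,T1$ and normalizing, we may also assume that $|Tf|\le\|\nabla f\|_1$. Let $H\subset\ell_2$ have dimension $n$, and let $h_1,\dots,h_n\in H$. Apply Theorem \ref{trace} to $n^{-1/2}T$ followed by the orthogonal projection onto $H$. This gives
\begin{equation}\label{final}
\sum_{i\le n}h_i\cdot Tf_i\lesssim n^{1/2-1/800}\Big\|\nabla\sum_{i\le n}f_ih_i\Big\|_r\lesssim n^{1/2-1/800}\Big(\E\Big\|\sum_{i\le n}(\gamma\cdot h_i)\nabla f_i\Big\|_r^r\Big)^{1/r},
\end{equation}
where $\gamma$ is a standard Gaussian vector in $H$.

1. Let $(x_i)$ and $(h_i)$ be orthonormal systems and $f_i=Ux_i$. The last factor in \eqref{final} is at most $C\sqrt n\,\|U\|$. The supremum of the left side over such systems is $s_1+\dots+s_n$, where $s_i=s_i(TJU)$. Hence $ns_n\lesssim n^{1-1/800}\|U\|$.

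2. Let $\max_\pm\|\sum\pm f_i\|_{W^{1,r}}\le1$, and order the functions so that $|Tf_i|$ is nonincreasing. Take unit vectors $h_i$ with $h_i\cdot Tf_i=|Tf_i|$. The last factor in \eqref{final} is at most
$$C\big(\E\max_{i\le n}|\gamma\cdot h_i|^r\big)^{1/r}\lesssim\sqrt{\log(n+1)}.$$
So $|Tf_n|\lesssim n^{-401/800}\sqrt{\log(n+1)}$ for every $n$. This sequence belongs to $\ell_v$ for $v>800/401$.
\end{proof}

\end{document}
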